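# A short proof that decidability of elementary modal logics is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michaliszyn recently proved that no algorithm decides, given an equality-free universal sentence about one binary relation, whether modal satisfiability over its frames is decidable. We give a short, self-contained proof. The main idea is to constrain only those worlds that receive an edge with no reverse edge. A general filtration lemma then settles the decidable case, and the frame conditions never use equality. The same construction proves the corresponding theorems for global and finite satisfiability, which were left open.

## 1. Introduction

A *frame* is a nonempty set of worlds with a binary relation $R$. A *model* adds a propositional valuation. Modal formulas are built from variables using $\neg,\vee,\Diamond$, with the usual Kripke semantics and $\Box=\neg\Diamond\neg$.

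Let $\Psi$ be a first-order sentence. A *$\Psi$-model* is a model whose frame satisfies $\Psi$. The problem $\mathrm{SAT}(\Psi)$ asks whether a given modal formula holds at some world of some $\Psi$-model. This is *local* satisfiability. *Global* satisfiability asks for truth at every world of some $\Psi$-model. The *finite* version of either problem allows only finite models.

### Previous results

Hemaspaandra [5] found a universal sentence with undecidable global satisfiability. Hemaspaandra and Schnoor [6] found an equality-free one with undecidable local satisfiability, and Kieroński, Michaliszyn and Otop [8] showed that three variables suffice. Satisfiability is decidable for universal Horn sentences [10, 12] and for universal sentences implying transitivity [11].

The papers [10, 12] asked whether an algorithm can recognise the decidable cases. Michaliszyn answered this in November 2026. To our knowledge, his is the only previous proof.

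**Theorem 1 (Michaliszyn [9]).** *No algorithm decides, given an equality-free universal sentence $\Psi$ over $\{R\}$, whether $\mathrm{SAT}(\Psi)$ is decidable.*

### What is new

We give a simpler proof of Theorem 1. It uses only Berger's theorem on dominoes and König's lemma, both of which are also used in [9]. There are three simplifications.

1. **There is no equality to eliminate.** The proof in [9] first treats a sentence made of fourteen conditions, using equality. It then removes equality by a quotient construction and two further translations of modal formulas. We use seven conditions, all equality-free.
2. **The finite-model argument is independent of the encoding.** In [9], three kinds of worlds are handled separately, gadgets are copied and rewired, and the axioms are checked again. Our Lemma 3 applies to an arbitrary universal sentence and never inspects it. Its explicit size bound gives the decision procedure directly.
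3. **The grid is easier to enforce.** We need no degree bounds, no uniqueness or ownership axioms, and no special type of root.

With a few more lines, the construction also answers both open questions in the conclusion of [9].

**Theorem 2.** *Theorem 1 also holds for global satisfiability, for finite local satisfiability, and for finite global satisfiability.*

### Credit for ideas

We keep the outline of [9]. One domino system is built into the frame condition by colouring pairs along walks, and a second is encoded by the modal formula. The use of the rank $i+j$ in Lemma 6 is also from [9]. Encoding a tiling by binary relations on a chain is classical; see [7].

Hemaspaandra and Schnoor [6] distinguish symmetric from asymmetric edges by cyclic labels, using the symmetric ones to imitate equality. They also use a world that sees the whole grid. Grid axioms whose conclusion is an edge appear in [8, 10]. Lemma 3 combines the standard techniques of selection and filtration [2]. The new ingredient is the relativisation in Section 2, which allows the two to be combined.

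### Dominoes

A *domino system* $\mathcal D=(D,D_H,D_V)$ consists of a finite nonempty set $D$ and relations $D_H,D_V\subseteq D^2$. Let $I$ be $\mathbb N$ or $\mathbb Z/n\mathbb Z$ with $n\ge1$. The system *tiles* $I^2$ if some $\tau:I^2\to D$ satisfies
$$(\tau(i,j),\tau(i+1,j))\in D_H,\qquad(\tau(i,j),\tau(i,j+1))\in D_V$$
for all $i,j$. When $I$ is finite, we call $I^2$ a *torus*. Tori are needed only for Theorem 2.

Berger's theorem [1] says that it is undecidable whether a given system tiles $\mathbb N^2$. By König's lemma, a system that does not tile $\mathbb N^2$ already fails to tile some finite square.

## 2. A general small-model lemma

Write
$$x\rightharpoonup y\quad\text{for}\quad R(x,y)\wedge\neg R(y,x),$$
and call such an edge *one-way*. All other edges, including loops, are *two-way*. A *one-way walk* is a sequence $x_0\rightharpoonup x_1\rightharpoonup\cdots\rightharpoonup x_k$, with repetitions allowed.

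The *core* of a frame is the substructure induced by the worlds that have an incoming one-way edge. For a universal sentence $\Theta=\forall x_1\dots x_k\,\theta$ with $\theta$ quantifier-free, put
$$\Theta^\circ:=\forall x_1\dots x_k\,y_1\dots y_k\ \Big(\bigwedge_{i=1}^k (y_i\rightharpoonup x_i)\ \Rightarrow\ \theta\Big).$$
A frame satisfies $\Theta^\circ$ exactly when its core satisfies $\Theta$, which an empty core does vacuously. The sentence $\Theta^\circ$ is universal, and it is equality-free if $\Theta$ is.

**Lemma 3.** *Let $\Theta$ be universal. Suppose that, for some $N$, no frame satisfying $\Theta^\circ$ has a one-way walk with $N$ edges. If a formula $\varphi$ with $s$ subformulas is locally (respectively, globally) satisfied in a $\Theta^\circ$-model, then it is so satisfied in one with at most $2^s(s+1)^N$ worlds. Hence all four satisfiability problems for $\Theta^\circ$ are decidable.*

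*Proof.* Take the given model. The *type* $\mathrm{tp}(a)$ of a world $a$ is the set of subformulas of $\varphi$ true at $a$. Let $Y$ be the set of types that occur, and choose a representative world for each. For every world $a$ and every $\Diamond\psi\in\mathrm{tp}(a)$, choose an edge from $a$ to a world satisfying $\psi$.

Let $X$ be the set of worlds reachable from a representative by one or more chosen edges, all of them one-way. Then $X$ lies in the core, and
$$|X|+|Y|\le 2^s(1+s+\dots+s^{N-1})\le 2^s(s+1)^N.$$

The new model has the disjoint union $X\sqcup Y$ as its set of worlds. Put $\mathrm{tp}(u)=u$ for $u\in Y$. A variable holds at a new world $u$ iff it belongs to $\mathrm{tp}(u)$. Say that an old edge $aRb$ *matches* $(u,v)$ if $\mathrm{tp}(a)=\mathrm{tp}(u)$ and $\mathrm{tp}(b)=\mathrm{tp}(v)$. Define the new relation $R'$ as follows.

- (a) For $u,v\in X$: $uR'v$ iff $uRv$.
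- (b) For $u\in Y$ and $v\in X$: $uR'v$ iff some old edge matches $(u,v)$.
- (c) For any $u$ and for $v\in Y$: $uR'v$ iff some old two-way edge matches $(u,v)$.

Every new edge into $Y$ is two-way, because the reverse of its matching edge supplies the return edge by (b) or (c). So the new core lies in $X$, and by (a) it is an induced substructure of the old core. Universal sentences pass to substructures, so the new frame satisfies $\Theta^\circ$.

We show by induction that a subformula of $\varphi$ holds at a new world $u$ iff it belongs to $\mathrm{tp}(u)$. Only the case $\Diamond\psi$ needs an argument.

- Every new edge is matched by an old one. Thus $uR'v$ and $\psi\in\mathrm{tp}(v)$ imply $\Diamond\psi\in\mathrm{tp}(u)$.
- Suppose $\Diamond\psi\in\mathrm{tp}(u)$. Let $a$ be $u$ itself if $u\in X$, and the representative of $u$ otherwise. Let $aRb$ be the edge chosen for $\Diamond\psi$. If it is one-way, then $b\in X$ and $uR'b$. If it is two-way, then $uR'\,\mathrm{tp}(b)$. In both cases $u$ has a successor whose type contains $\psi$.

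The two models therefore realise exactly the same types, so local and global satisfaction of $\varphi$ are preserved. To decide any of the four problems, check all models up to the stated size. ∎

## 3. The frame condition

Fix a domino system $\mathcal D$. Rename its tiles so that $D=\{4,\dots,m-1\}$, where $m=|D|+4$.

A *block* is a tuple $\mathbf x=(x_0,\dots,x_m)$ such that
$$R(x_0,x_0)\quad\text{and}\quad x_0\rightharpoonup x_1\rightharpoonup\cdots\rightharpoonup x_m.$$
This is a quantifier-free condition. The positions in a block let the single relation $R$ carry several relations between blocks:
$$\begin{aligned}
S(\mathbf x,\mathbf y)&:=x_m\rightharpoonup y_0, & H(\mathbf x,\mathbf y)&:=R(x_2,y_0),\\
C_c(\mathbf x,\mathbf y)&:=R(x_c,y_0)\quad(c\in D),\qquad & V(\mathbf x,\mathbf y)&:=R(x_3,y_0).
\end{aligned}$$
Read $S$ as "next block", $C_c$ as "this pair has colour $c$", and $H,V$ as horizontal and vertical steps.

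Let $\Theta_{\mathcal D}$ be the conjunction of the following conditions, in which bold variables range over all blocks.

- **(A1)** In every one-way walk $x_0\rightharpoonup\cdots\rightharpoonup x_m$, exactly one index $k$ satisfies $R(x_k,x_k)$.
- **(A2)** $R(x,x)\wedge R(y,y)\Rightarrow R(x,y)$, for all worlds $x,y$.
- **(A3)** $\bigvee_{c\in D}C_c(\mathbf x,\mathbf y)$.
- **(A4)** $\neg\big(S(\mathbf x,\mathbf x')\wedge C_c(\mathbf x,\mathbf y)\wedge C_d(\mathbf x',\mathbf y)\big)$, for each $(c,d)\in D^2\setminus D_H$.
- **(A5)** $\neg\big(S(\mathbf y,\mathbf y')\wedge C_c(\mathbf x,\mathbf y)\wedge C_d(\mathbf x,\mathbf y')\big)$, for each $(c,d)\in D^2\setminus D_V$.
- **(A6)** $S(\mathbf x,\mathbf y)\Rightarrow H(\mathbf x,\mathbf y)\vee V(\mathbf x,\mathbf y)$.
- **(A7)** $V(\mathbf x,\mathbf y)\wedge H(\mathbf x,\mathbf x')\wedge H(\mathbf y,\mathbf y')\Rightarrow V(\mathbf x',\mathbf y')$.

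Each condition is universal and equality-free. Write $\Theta_{\mathcal D}$ in prenex form and set
$$\Psi_{\mathcal D}:=\Theta_{\mathcal D}^{\,\circ}.$$
This is an equality-free universal sentence over $\{R\}$, computable from $\mathcal D$. We will prove that $\mathrm{SAT}(\Psi_{\mathcal D})$ is decidable iff $\mathcal D$ does not tile $\mathbb N^2$.

**Lemma 4.** *If $\mathcal D$ does not tile $\mathbb N^2$, then all four satisfiability problems for $\Psi_{\mathcal D}$ are decidable.*

*Proof.* Choose $n$ such that $\mathcal D$ does not tile the $n\times n$ square, and let $N=(n+1)(m+1)$. Suppose a frame satisfying $\Psi_{\mathcal D}$ has a one-way walk with $N$ edges.

The last $N$ terms of the walk lie in the core. By (A1), one of the first $m+1$ of them is reflexive, and reflexive terms then recur every $m+1$ steps. So the core contains blocks $\mathbf x^1,\dots,\mathbf x^n$ with $S(\mathbf x^i,\mathbf x^{i+1})$ for $i<n$.

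By (A3), choose $\tau(i,j)\in D$ with $C_{\tau(i,j)}(\mathbf x^i,\mathbf x^j)$. By (A4) and (A5), $\tau$ tiles the $n\times n$ square, a contradiction. Thus Lemma 3 applies. ∎

## 4. The undecidable case

Let $\mathcal T=(T,T_H,T_V)$ be a second domino system. We may assume
$$T_H\cap T_V=\varnothing.$$
To arrange this, add to each tile a bit that must flip on horizontal steps and stay the same on vertical steps. This does not change whether the system tiles $\mathbb N^2$. Nor does it change whether the system tiles some torus, since the side length can be doubled.

Use propositional variables $p_1,\dots,p_m$ and $q_t$ for $t\in T$, and abbreviate $p_0:=\bigvee_{t\in T}q_t$. Put
$$\alpha_0:=p_0\wedge\Box\neg p_m,\qquad \alpha_k:=p_k\wedge\Box\neg p_{k-1}\wedge\Box\neg p_k\quad(1\le k\le m).$$
Reading indices modulo $m+1$, the following holds in every model.

> $(*)$ An edge from a $p_{k-1}$-world to an $\alpha_k$-world is one-way. For $k\ne0$, every $\alpha_k$-world is irreflexive.

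The formulas
$$h_t:=\bigwedge_{u:\,(t,u)\notin T_H}\neg q_u,\qquad v_t:=\bigwedge_{u:\,(t,u)\notin T_V}\neg q_u$$
say that every tile at the current world may follow $t$ horizontally or vertically, respectively. The next formula walks through $\alpha_1,\dots,\alpha_m$, with extra requirements at positions $2$, $3$ and $m$:
$$\beta_t:=\Diamond(\alpha_1\wedge\Diamond(\alpha_2\wedge\Box h_t\wedge\Diamond(\alpha_3\wedge\Box v_t\wedge\Diamond(\alpha_4\wedge\cdots\Diamond(\alpha_m\wedge\nu_t)\cdots)))),$$
where $\nu_t:=\Diamond(\alpha_0\wedge h_t)\wedge\Diamond(\alpha_0\wedge v_t)$. Finally, put
$$\chi:=\bigwedge_{t\in T}(q_t\Rightarrow\beta_t),\qquad \varphi_{\mathcal T}:=p_m\wedge\Diamond(\alpha_0\wedge\chi\wedge\Box\chi).$$

**Lemma 5.** *If $\varphi_{\mathcal T}$ holds at a world of a $\Psi_{\mathcal D}$-model, then $\mathcal T$ tiles $\mathbb N^2$.*

*Proof.* Let $Z$ be the set of core worlds satisfying $\alpha_0\wedge\chi$. Let $r$ witness the outer diamond of $\varphi_{\mathcal T}$. Then $r$ satisfies $\Box\chi$, and $r\in Z$ by $(*)$.

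For each $a\in Z$, choose a tile $t(a)$ with $q_{t(a)}$ true at $a$, and choose worlds $a_1,\dots,a_m$ witnessing $\beta_{t(a)}$. By $(*)$, the tuple $\hat a=(a,a_1,\dots,a_m)$ is a one-way walk in the core, and $a_1,\dots,a_m$ are irreflexive. By (A1), $a$ is reflexive, so $\hat a$ is a block. In particular, $r$ is reflexive.

Since $a_2$ satisfies $\Box h_{t(a)}$ and $a_3$ satisfies $\Box v_{t(a)}$, all $a,b\in Z$ satisfy
$$H(\hat a,\hat b)\Rightarrow(t(a),t(b))\in T_H,\qquad V(\hat a,\hat b)\Rightarrow(t(a),t(b))\in T_V.\tag{1}$$

We claim that each $a\in Z$ has some $b\in Z$ with $H(\hat a,\hat b)$. By $\nu_{t(a)}$, the world $a_m$ has a successor $b$ satisfying $\alpha_0\wedge h_{t(a)}$. By $(*)$ we have $a_m\rightharpoonup b$, so $b$ lies in the core. Applying (A1) to $a_1,\dots,a_m,b$ shows that $b$ is reflexive. By (A2), $rRb$, so $b$ satisfies $\chi$ and belongs to $Z$. The pair $(t(a),t(b))$ lies in $T_H$, hence not in $T_V$, so (1) excludes $V(\hat a,\hat b)$. Since $S(\hat a,\hat b)$ holds, (A6) gives $H(\hat a,\hat b)$.

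Symmetrically, each $a\in Z$ has some $b\in Z$ with $V(\hat a,\hat b)$.

We can therefore choose $z_{0,0},z_{0,1},\ldots\in Z$ with $V(\hat z_{0,j},\hat z_{0,j+1})$. For each $j$, choose $z_{1,j},z_{2,j},\ldots\in Z$ with $H(\hat z_{i,j},\hat z_{i+1,j})$ for all $i\ge0$. Induction on $i$ using (A7) gives $V(\hat z_{i,j},\hat z_{i,j+1})$ for all $i,j$. By (1), the map $(i,j)\mapsto t(z_{i,j})$ is a tiling. ∎

**Lemma 6.** *Let $I$ be $\mathbb N$ or $\mathbb Z/n\mathbb Z$. If $\mathcal D$ and $\mathcal T$ both tile $I^2$, then there is a $\Psi_{\mathcal D}$-model on $I^2\times\{0,\dots,m\}$ in which every world reaches a world satisfying $\varphi_{\mathcal T}$ in at most $m$ steps.*

*Proof.* Let $\tau$ and $\sigma$ be tilings by $\mathcal D$ and $\mathcal T$, respectively. For $g=(i,j)\in I^2$, write
$$g^{\rightarrow}=(i+1,j),\qquad g^{\uparrow}=(i,j+1),\qquad |g|=i+j\in I.$$
Write $g_k$ for the world $(g,k)$, and call $k$ its *position*.

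*The frame.* For all $g,f\in I^2$, include

- the directed edges from $g_k$ to $g_{k+1}$ for $k<m$, and from $g_m$ to $g^{\rightarrow}_0$ and $g^{\uparrow}_0$;
- the two-way edges
$$g_0\leftrightarrow f_0,\qquad g_2\leftrightarrow g^{\rightarrow}_0,\qquad g_3\leftrightarrow g^{\uparrow}_0,\qquad g_{\tau(|g|,|f|)}\leftrightarrow f_0.$$

Edges of the first kind raise the position by $1$ modulo $m+1$, and no edge lowers it by $1$. So the one-way edges are exactly those of the first kind. The reflexive worlds are exactly those at position $0$. This gives (A1) and (A2), and shows that the blocks are exactly the tuples $\hat g=(g_0,\dots,g_m)$. For these,
$$\begin{aligned}
S(\hat g,\hat f)&\iff f\in\{g^{\rightarrow},g^{\uparrow}\}, & H(\hat g,\hat f)&\iff f=g^{\rightarrow},\\
C_c(\hat g,\hat f)&\iff c=\tau(|g|,|f|),\qquad & V(\hat g,\hat f)&\iff f=g^{\uparrow}.
\end{aligned}$$
Conditions (A3), (A6) and (A7) follow at once. Conditions (A4) and (A5) hold because $|g^{\rightarrow}|=|g^{\uparrow}|=|g|+1$ and $\tau$ is a tiling. Thus the whole frame satisfies $\Theta_{\mathcal D}$. So does its core, and hence the frame satisfies $\Psi_{\mathcal D}$.

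*The valuation.* Make only $q_{\sigma(g)}$ true at $g_0$, and only $p_k$ true at $g_k$ for $k\ge1$. No edge lowers the position by $1$, and edges within one position occur only at position $0$. Therefore $g_k$ satisfies $\alpha_k$ for every $k$.

Let $t=\sigma(g)$. Since $\sigma$ is a tiling, $g^{\rightarrow}_0$ satisfies $h_t$ and $g^{\uparrow}_0$ satisfies $v_t$. These are the only tile-carrying successors of $g_2$ and $g_3$, respectively, and both are successors of $g_m$. So $g_1,\dots,g_m$ witness $\beta_t$ at $g_0$.

Hence $\chi$ holds everywhere, and $\varphi_{\mathcal T}$ holds at every $g_m$. The world $g_k$ reaches $g_m$ in $m-k$ steps. ∎

**Proof of Theorem 1.** If $\mathcal D$ does not tile $\mathbb N^2$, then $\mathrm{SAT}(\Psi_{\mathcal D})$ is decidable by Lemma 4.

If $\mathcal D$ tiles $\mathbb N^2$, then Lemmas 5 and 6 show that $\varphi_{\mathcal T}$ is satisfiable in a $\Psi_{\mathcal D}$-model iff $\mathcal T$ tiles $\mathbb N^2$. The map $\mathcal T\mapsto\varphi_{\mathcal T}$ is computable, so $\mathrm{SAT}(\Psi_{\mathcal D})$ is undecidable by Berger's theorem.

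The map $\mathcal D\mapsto\Psi_{\mathcal D}$ is also computable. An algorithm recognising the decidable cases would therefore decide whether $\mathcal D$ tiles $\mathbb N^2$, contradicting Berger's theorem. ∎

## 5. Global and finite satisfiability

For the finite problems we use the theorem of Gurevich and Koryakov [4] (see also [3]):

> No decidable set of domino systems contains every system that tiles some torus and excludes every system that does not tile $\mathbb N^2$.

**Proof of Theorem 2.** Put $\psi_{\mathcal T}:=\bigvee_{k=0}^m\Diamond^k\varphi_{\mathcal T}$. This formula holds at every world of the model in Lemma 6. If $\mathcal T$ does not tile $\mathbb N^2$, then by Lemma 5 it holds at no world of any $\Psi_{\mathcal D}$-model.

*Global satisfiability.* If $\mathcal D$ tiles $\mathbb N^2$, then $\psi_{\mathcal T}$ is globally satisfiable iff $\mathcal T$ tiles $\mathbb N^2$, so the global problem for $\Psi_{\mathcal D}$ is undecidable. Otherwise it is decidable by Lemma 4. We conclude as in Theorem 1.

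*Finite satisfiability.* Suppose $\mathcal D$ tiles a torus. If $\mathcal T$ also tiles a torus, then both tile a common one, whose side length is the product of the two side lengths. Lemma 6 then gives a finite $\Psi_{\mathcal D}$-model in which $\psi_{\mathcal T}$ holds everywhere. If $\mathcal T$ does not tile $\mathbb N^2$, then $\psi_{\mathcal T}$ is not even locally satisfiable. By the Gurevich–Koryakov theorem, both finite problems for $\Psi_{\mathcal D}$ are undecidable.

If $\mathcal D$ does not tile $\mathbb N^2$, both finite problems are decidable by Lemma 4. An algorithm recognising the decidable cases of either problem would thus separate the systems $\mathcal D$ that tile a torus from those that do not tile $\mathbb N^2$. This contradicts the same theorem. ∎

## References

1. R. Berger. *The undecidability of the domino problem.* Memoirs of the AMS 66, 1966.
2. P. Blackburn, M. de Rijke, Y. Venema. *Modal Logic.* Cambridge University Press, 2001.
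3. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem.* Springer, 1997.
4. Y. Gurevich, I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13 (1972), 319–321.
5. E. Hemaspaandra. The price of universality. *Notre Dame Journal of Formal Logic* 37 (1996).
6. E. Hemaspaandra, H. Schnoor. A simplest undecidable modal logic. arXiv:1105.0845, 2011.
7. A. S. Kahr, E. F. Moore, H. Wang. Entscheidungsproblem reduced to the ∀∃∀ case. *Proceedings of the National Academy of Sciences USA* 48 (1962), 365–377.
8. E. Kieroński, J. Michaliszyn, J. Otop. Modal logics definable by universal three-variable formulas. *FSTTCS 2011*, 264–275.
9. J. Michaliszyn. Decidability of elementary modal logics is undecidable. arXiv:2611.11199, 2026.
10. J. Michaliszyn, J. Otop. Decidable elementary modal logics. *LICS 2012*.
11. J. Michaliszyn, J. Otop. Elementary modal logics over transitive structures. *CSL 2013*.
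12. J. Michaliszyn, J. Otop, E. Kieroński. On the decidability of elementary modal logics. *ACM Transactions on Computational Logic* 17(1), Article 2, 2015.
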